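\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fp}{\mathbb{F}_p}

\title{A simpler counterexample to sparse removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solymosi conjectured that if a graph $H$ has Tur\'an number $\Theta(n^{\alpha})$ with
$\alpha>1$, then an $n$-vertex graph whose edges each belong to a unique copy of $H$ has only
$o(n^{\alpha})$ edges. Timmons and Verstra\"ete disproved this for a family of bipartite graphs
$H_k$, $k\geq 5$. We give a short proof of their theorem by a modified construction, which uses
sheared parabolas and a single quadratic non-residue, and needs no character sums.
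The proof works for all $k\geq 3$, so the conjecture already fails for $K_{3,3}$ minus an edge.
\end{abstract}

\section{Introduction}

Ruzsa and Szemer\'edi~\cite{RS} proved that an $n$-vertex graph in which each edge belongs to a
unique triangle has $o(n^2)$ edges. The Removal Lemma~\cite{EFR,CF} gives the same bound with any
non-bipartite graph $H$ in place of the triangle. For bipartite $H$ such a bound says little,
because the \emph{Tur\'an number} $\ex(n,H)$, the largest size of an $H$-free graph of order $n$,
is itself $o(n^2)$~\cite{KST}. Say that $H$ has \emph{exponent} $\alpha$ if
$\ex(n,H)=\Theta(n^{\alpha})$. Solymosi~\cite{Sol} proposed the following sparse analogue.

\begin{conj}\label{soly}
Suppose $H$ has exponent $\alpha>1$. If each edge of an $n$-vertex graph $G$ belongs to a unique
copy of $H$, then $|E(G)|=o(n^{\alpha})$.
\end{conj}

\subsection{Main Result}

For $k\geq 3$, form the graph $H_k$ from the quadrilateral $1324$, called its \emph{core}, by
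joining new vertices $5,\dots,k+2$ to both $1$ and $2$, and new vertices $k+3,\dots,2k$ to both
$3$ and $4$ (Figure~\ref{fig}). It has $2k$ vertices and $4k-4$ edges, and $H_3$ is $K_{3,3}$
minus an edge.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt}]
\node (5) at (0,1.1) {5}; \node (6) at (0,0) {6};
\node (1) at (2,1.1) {1}; \node (2) at (2,0) {2};
\node (3) at (4,1.1) {3}; \node (4) at (4,0) {4};
\node (7) at (6,1.1) {7}; \node (8) at (6,0) {8};
\draw (1)--(5)--(2)--(6)--(1) (3)--(7)--(4)--(8)--(3);
\draw[very thick] (1)--(3)--(2)--(4)--(1);
\end{tikzpicture}
\caption{The graph $H_4$, with its core in bold.}\label{fig}
\end{figure}

Timmons and Verstra\"ete~\cite{TV} showed that $H_k$ has exponent $\frac32$, and refuted
Conjecture~\ref{soly} by constructing, for $k\geq5$ and primes $p\equiv1$ mod $4$, graphs with
$n=2kp^2$ vertices and $\Theta(n^{3/2})$ edges, each edge in a unique copy of $H_k$.
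Their theorem is contained in the following one.

\begin{theorem}\label{main}
Fix $k\geq3$. For each prime $p\geq5$ there is a graph $G_p$ with $n=2kp^2$ vertices and
$(4k-4)p^2\lceil p/(20k)\rceil=\Theta(n^{3/2})$ edges, each of which belongs to exactly one copy
of $H_k$.
\end{theorem}

The construction in~\cite{TV} uses a dilate of the parabola $\{(a,a^2)\}\subset\fp^2$ for every
edge of $H_k$, and this creates unwanted quadrilaterals of many kinds. They are controlled by
imposing conditions on the quadratic character for every vertex of $H_k$. Character sums show that
the conditions can be met, a coloring argument finds a well-behaved quadrilateral in any copy of
$H_k$, and the conclusion is then passed along chains of quadrilaterals.

We instead give each edge outside the core its own \emph{sheared} parabola
$\{(a,a^2+\sigma a)\}$, and restrict $a$ so that $\sigma$ can be read off from the slope of any
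chord. This forces the core of every copy of $H_k$ into a single position, where one non-residue
suffices.

The remaining ingredients are borrowed. The multipartite framework and the use of a non-residue
to exclude a quadrilateral come from~\cite{TV}, and the identity behind Lemma~\ref{core} is due to
Ruzsa~\cite{R}. Related multipartite constructions from parabolas appear in~\cite{AKSV,T}, and
keeping difference sets disjoint is a familiar way to avoid quadrilaterals~\cite{LV,TT}.
Everything we need is proved below, apart from Bertrand's postulate, which is used only for the
Tur\'an number.

\section{Outline of the Proof of Theorem \ref{main}}

Steps I and II give the theorem, and Step III shows that it contradicts Conjecture~\ref{soly}.
Fix $k\geq 3$ and a prime $p\geq5$. For an integer $\sigma$, define $g_\sigma:\fp\to\fp^2$ by
\[ g_\sigma(a)=(a,\,a^2+\sigma a). \]

\subsection{Step I. Construction of the graph $G_p$.}

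Take a set $S\subseteq\fp$ and functions $f_1,\dots,f_{2k}:\fp\to\fp^2$ such that for each edge
$ij$ of $H_k$,
\begin{equation}\label{edge}
f_j-f_i=\lambda g_\sigma \quad\mbox{for some $\lambda\in\fp^*$ and $\sigma\in\mathbb Z$
depending on the edge.}
\end{equation}
The vertex set of $G_p$ consists of the \emph{parts} $X_i=\fp^2\times\{i\}$ for $1\leq i\leq2k$.
In formulas we identify a vertex with its point of $\fp^2$. For $x\in\fp^2$ and $a\in S$, the
\emph{block} $B(x,a)$ is the copy of $H_k$ in which vertex $i$ is placed at $x+f_i(a)$ in $X_i$.
Let $G_p$ be the union of all blocks. Edges run between $X_i$ and $X_j$ only when $ij\in E(H_k)$,
so every block is an induced subgraph.

\begin{proposition}\label{disjoint}
The $p^2|S|$ blocks are pairwise edge-disjoint.
\end{proposition}

\subsection{Step II. The choice of $S$ and the functions $f_i$.}

Let $S$ consist of the multiples of $5k$ in the interval $[0,p/4)$, so that
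$|S|=\lceil p/(20k)\rceil$. Since $p\geq5$, there is a non-square $\eta\neq-1$ in $\fp$.
Put $t=(1-\eta)/(1+\eta)$. Then $1-t^2=4\eta/(1+\eta)^2$ is a non-square, and in particular
$t\neq0,\pm1$. For $5\leq i\leq k+2<j\leq2k$, set
\[ f_1=-g_0,\qquad f_2=g_0,\qquad f_3=0,\qquad f_4=tg_0,\qquad f_i=g_i-g_0,\qquad
f_j=\tfrac t2\,g_j. \]
As $g_\sigma+g_{-\sigma}=2g_0$, the differences along the edges of $H_k$ are
\begin{align*}
f_3-f_1&=g_0, & f_4-f_1&=(1+t)g_0, & f_i-f_1&=g_i, & f_j-f_3&=\tfrac t2\,g_j,\\
f_2-f_3&=g_0, & f_2-f_4&=(1-t)g_0, & f_2-f_i&=g_{-i}, & f_4-f_j&=\tfrac t2\,g_{-j}.
\end{align*}
Thus (\ref{edge}) holds. Call the subscript $\sigma$ in this list the \emph{label} of the edge;
it does not depend on the direction in which the edge is traversed. The four core edges have label
$0$, and the other edges have the distinct labels $\pm5,\dots,\pm2k$.

\begin{proposition}\label{unique}
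With these choices, every copy of $H_k$ in $G_p$ is a block.
\end{proposition}

Theorem~\ref{main} is immediate from Propositions~\ref{disjoint} and~\ref{unique}.

\subsection{Step III. The Tur\'an Number for $H_k$.}

The exponent of $H_k$ was found in~\cite{TV}, using dependent random choice.
We recover it by a standard count of quadrilaterals.

\begin{proposition}\label{turan}
The graph $H_k$ has exponent $\frac32$ for every $k\geq3$.
\end{proposition}

\section{Proof of Proposition \ref{disjoint}}

Let $uv$ be an edge of $B(x,a)$ with $u\in X_i$ and $v\in X_j$. By (\ref{edge}), the first
coordinate of $v-u$ is $\lambda a$, where $\lambda\neq0$ depends only on $i$ and $j$.
So the edge determines $a$, and then $x=u-f_i(a)$. \qed

\section{Proof of Proposition \ref{unique}}

Write $X=X_1\cup X_2\cup X_3\cup X_4$. We need one lemma about quadrilaterals that repeat a part,
and one about quadrilaterals that follow the core.

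\subsection{Quadrilaterals in $G_p$.}

\begin{lemma}\label{slope}
Two vertices in the same part have at most two common neighbors, and every quadrilateral
containing both of them lies in $X$.
\end{lemma}

\begin{proof}
Let $u,v\in X_i$ be distinct, and let $w\in X_j$ be a common neighbor. By (\ref{edge}),
$w=u+\lambda g_\sigma(a)=v+\lambda g_\sigma(b)$ for some distinct $a,b\in S$, where $\sigma$ is
the label of $ij$. Hence
\[ v-u=\lambda(a-b)\cdot(1,\ a+b+\sigma). \]
Given $j$, this equation determines $a-b$ and $a+b$, and therefore $a$ and $w$.
So each part contains at most one common neighbor of $u$ and $v$.

Suppose there is another common neighbor, in $X_{j'}$, with corresponding values $a',b',\sigma'$.
Computing the slope of $v-u$ in two ways gives
\[ a+b+\sigma\equiv a'+b'+\sigma' \pmod p. \]
Since $S$ has two distinct elements, $p>20k$. As integers, the two sides differ by at most
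$p/2+4k<p$, so they are equal. Then $5k$ divides $\sigma-\sigma'$, while
$|\sigma-\sigma'|\leq4k$, so $\sigma=\sigma'$. The distinct edges $ij$ and $ij'$ thus share a
label, which means that both are core edges. At most two core edges contain $i$, and both
assertions follow.
\end{proof}

\begin{lemma}\label{core}
A quadrilateral that meets each of $X_1,X_2,X_3,X_4$ lies in a block.
\end{lemma}

\begin{proof}
The quadrilateral has the form $u_1u_3u_2u_4$ with $u_i\in X_i$. There are $a,b,c,d\in S$ with
\[ u_3-u_1=g_0(a),\quad u_2-u_3=g_0(b),\quad u_4-u_1=(1+t)g_0(c),\quad u_2-u_4=(1-t)g_0(d). \]
Writing $u_2-u_1=(y,z)$, we have
\[ y=a+b=(1+t)c+(1-t)d,\qquad z=a^2+b^2=(1+t)c^2+(1-t)d^2. \]
Evaluating $2z-y^2$ in both ways yields
\[ (a-b)^2=(1-t^2)(c-d)^2. \]
As $1-t^2$ is a non-square, $a=b$ and $c=d$. Then $2a=y=2c$, so $a=b=c=d$, and the quadrilateral
lies in $B(u_1-f_1(a),a)$.
\end{proof}

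\subsection{Proof of Proposition \ref{unique}}

Let $F$ be a copy of $H_k$ in $G_p$, let $C$ be its core, and let $u,v$ be opposite vertices of
$C$. They have at least $k\geq3$ common neighbors, so by Lemma~\ref{slope} they are in different
parts. Moreover $u\in X$. Otherwise the neighbors of $u$ would occupy only two parts, so two common
neighbors $w,w'$ of $u$ and $v$ would share a part, and the quadrilateral $uwvw'$ would contradict
Lemma~\ref{slope}. This applies to every vertex of $C$, and adjacent vertices are also in different
parts. Hence $C$ meets each of $X_1,X_2,X_3,X_4$, and by Lemma~\ref{core} it lies in a block $B$.

Any other vertex $w$ of $F$ is adjacent to two opposite vertices $u,v$ of $C$. Let $w'$ be the
vertex of $B$ in the same part as $w$; it too is adjacent to $u$ and $v$. Suppose $w\neq w'$.
Lemma~\ref{slope}, applied to $uwvw'$, gives $w'\in X$, so $w'$ is a vertex of $C$. Replacing $w'$
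by $w$ in $C$ gives another quadrilateral meeting each of $X_1,X_2,X_3,X_4$. It lies in a block by
Lemma~\ref{core}, and it shares an edge with $B$, so that block is $B$ by
Proposition~\ref{disjoint}. Then $B$ has two vertices in one part, which is impossible.
Thus $V(F)\subseteq V(B)$, and since $B$ is an induced copy of $H_k$, we get $F=B$. \qed

\section{Proof of Proposition \ref{turan}}

For the lower bound, let $n$ be large and use Bertrand's postulate to choose a prime $p$ with
$n/4\leq2kp^2\leq n$. Delete one edge from each block of $G_p$ and add $n-2kp^2$ isolated vertices.
The result is $H_k$-free and has $\Omega(n^{3/2})$ edges.

For the upper bound, let $G$ be $H_k$-free with $n\geq2$ vertices and average degree $d$.
Let $c(u,v)$ be the number of common neighbors of $u$ and $v$, and let $c$ be its average over all
pairs. Every quadrilateral has an opposite pair with $c(u,v)<2k$, as otherwise it extends greedily
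to a copy of $H_k$. So the number $Q$ of quadrilaterals satisfies, by convexity,
\[ \frac12\binom n2\binom c2\leq\frac12\sum_{\{u,v\}}\binom{c(u,v)}2=Q\leq\binom n2\binom{2k}2. \]
Hence $c(c-1)\leq8k^2-4k$, and so $c<3k$. By convexity again,
\[ n\binom d2\leq\sum_{w}\binom{\deg w}2=c\binom n2<3k\binom n2, \]
which gives $d\leq1+\sqrt{3kn}$. \qed

\section{Concluding remarks}

$\bullet$ Restricting $a$ to $S$ costs a factor of about $20k$ in the number of edges, compared
with the graphs in~\cite{TV}. We have not tried to optimize this factor, which plays no role in
Conjecture~\ref{soly}.

\medskip

\noindent$\bullet$ The proof of Proposition~\ref{unique} only requires each opposite pair of the
core to have a third common neighbor. So the two pairs may be given any positive numbers of extra
common neighbors, equal or not, and the resulting graph is again a counterexample.

\medskip

\noindent$\bullet$ The argument does not reach the quadrilateral itself, since Lemma~\ref{slope}
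allows quadrilaterals inside $X$ that repeat a part. As far as we know, Conjecture~\ref{soly} is
still open for $H=C_4$. In that case $n^{3/2-o(1)}$ edges can be achieved~\cite{TV}; see~\cite{Fei}
for a recent account and an application to property testing.

\end{document}
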